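\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\ed}{\mathsf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{The size of matroids with prescribed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many elements a matroid needs for its complex realization space to contain a given singularity. For the node of embedding dimension $e$, we prove that the answer is $(2+o(1))\sqrt e$. The same asymptotic formula holds for the powers of every singularity defined over $\Qb$, once smooth factors are discounted. We also show that a singularity defined by $s$ elementary equations needs only $O(\sqrt s)$ elements, and that the largest multiplicity for matroids of large rank $d\leq n/2$ on $n$ elements is $d^{\Theta(dn)}$.
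\end{abstract}

\maketitle

\section{Introduction}

Mn\"ev's universality theorem \cite{Mnev}, in its scheme-theoretic form \cite{Lafforgue,LeeVakil}, says that every singularity defined over the integers appears, up to a smooth factor, on the realization space of a matroid. Corey and Luber \cite{CL} asked how large the matroid has to be. They proved that complex realization spaces in rank $3$ are smooth for at most $11$ elements, and that nodes appear from $12$ elements on. They deduced that nodes appear for all but finitely many pairs $(d,n)$ with $3\leq d\leq n/2$, where $d$ is the rank and $n$ the number of elements. They also found a nonreduced example on $12$ elements, see \cite{KL}.

Their paper ends by asking which singularities appear for a given pair $(d,n)$, and what the obstructions are. One obstruction is evident: the realization space lies in an affine space of dimension $d(n-d)\leq n^2/4$. We prove that, for nodes of large dimension and for high powers of any singularity, this is asymptotically the only obstruction.

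Say that a singularity type $\sigma$ \emph{occurs in $(d,n)$} if it appears on the complex realization space of a rank $d$ matroid on $n$ elements. Let $N(\sigma)$ be the least $n$ such that $\sigma$ occurs in $(d,n)$ for some $d$.

\begin{theorem}\label{thm:node}
Let $\nu_e$ be the type of the node $x_1^2+\cdots+x_e^2=0$. For every $\varepsilon>0$ there is a $d_0$ such that $\nu_e$ occurs in $(d,n)$ whenever $d,n-d\geq d_0$ and $e\leq(1-\varepsilon)d(n-d)$. It does not occur if $e>d(n-d)$. In particular,
\[
N(\nu_e)=(2+o(1))\sqrt e\qquad(e\to\infty).
\]
\end{theorem}

Let $\ed(\sigma)$ be the embedding dimension of $\sigma$ after all smooth factors are removed, and let $\sigma^m$ be the product of $m$ copies of $\sigma$.

\begin{theorem}\label{thm:power}
Let $\sigma$ be the type of a singular $\Qb$-point of a finite type $\Qb$-scheme. For every $\varepsilon>0$ there is a $d_0$ such that $\sigma^m$ occurs in $(d,n)$ whenever $d,n-d\geq d_0$ and $m\,\ed(\sigma)\leq(1-\varepsilon)d(n-d)$. It does not occur if $m\,\ed(\sigma)>d(n-d)$. In particular,
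\[
\lim_{m\to\infty}\frac{N(\sigma^m)}{\sqrt m}=2\sqrt{\ed(\sigma)}.
\]
\end{theorem}

\noindent Thus the number of equations of $\sigma$, their degrees, and their coefficients do not affect the leading term.

We also bound $N(\sigma)$ for an individual singularity. Call an equation \emph{elementary} if it has the form $x_i=1$, $x_i+x_j=x_k$, or $x_ix_j=x_k$. The standard proofs of universality take place in rank $3$ and add new elements for each such equation. Cartwright \cite[\S5]{Cartwright} gave an explicit count, which is linear in the number of operations. Letting the rank grow improves this to a square root.

\begin{theorem}\label{thm:sqrt}
There is an absolute constant $C$ with the following property. If $X$ is defined by $s\geq1$ elementary equations, then the type $\sigma$ of any complex point of $X$ occurs in $(d,n)$ whenever $d,n-d\geq C$ and $d(n-d)\geq Cs$. Hence $N(\sigma)=O(\sqrt s)$.
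\end{theorem}

\noindent The order $\sqrt s$ is optimal, as $\nu_e$ shows. By repeated squaring, the $A_k$ singularities and the point $\operatorname{Spec}\C[x]/(x^k)$ need only $O(\sqrt{\log k})$ elements. Finally, we determine the order of the logarithm of the largest multiplicity.

\begin{theorem}\label{thm:mult}
Let $\mu(d,n)$ be the largest Hilbert--Samuel multiplicity of a type occurring in $(d,n)$. There are absolute constants $c>0$ and $d_0$ such that
\[
d^{\,c\,d(n-d)}\leq\mu(d,n)\leq d^{\,d(n-d)}\qquad\text{for } d_0\leq d\leq n/2.
\]
\end{theorem}

The main difficulty, as in any proof of universality, is that a matroid records every minor that vanishes at the chosen point, and an unintended minor may destroy the singularity. The usual remedy spends several generic parameters on each equation. To reach the constant $2$, almost every matrix entry must instead be a coordinate of the singularity. We therefore store many variables in one linear subspace and impose the equations as Schubert conditions, reusing the same conditions for many subspaces. No computer calculations are involved.

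\subsection*{Notation and conventions}
We work over $\C$ and write $[n]=\{1,\dots,n\}$. Germs are formal, and deformations are over local Artinian $\C$-algebras. Rank conditions carry the scheme structure defined by minors. Complex numbers are \emph{generic} if they are algebraically independent over the field generated by $\Qb$ and all numbers chosen earlier.

\section{Background}

\subsection{Singularity types}
Two germs have the same \emph{type} if their complete local rings become isomorphic after adjoining power series variables; compare \cite{Vakil}. Multiplicity depends only on the type.

For such a ring $S$, let $\delta(S)$ be the dimension of the space of tangent vectors that are values of $\C$-derivations $S\to S$. Set $\ed(S)=\operatorname{edim}S-\delta(S)$. Derivations of $S$ extend to $S\widehat\otimes S'$. Conversely, a derivation of $S\widehat\otimes S'$ induces one of $S$ through the inclusion and the projection. Hence $\delta$ and $\ed$ are additive on products. As $\ed(\C[[x]])=0$, the number $\ed$ depends only on the type, and $\ed(\sigma^m)=m\,\ed(\sigma)$. Every derivation of a node vanishes at the origin, so $\ed(\nu_e)=e$.

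\begin{lemma}\label{lem:embed}
A type $\sigma$ as in Theorem \ref{thm:power} is represented by a closed subscheme of $\A^{\ed(\sigma)}$ defined over $\Qb$.
\end{lemma}

\begin{proof}
Take an affine representative over $\Qb$, with the point at the origin and complete local ring $S$. Choose $\delta(S)$ coordinates $x_j$ and derivations $D_i$ with $\det(D_ix_j)$ a unit. By Zariski's lemma \cite[Theorem~30.1]{Matsumura}, $S$ is a power series ring in these coordinates over its quotient by them. Setting them to zero gives a representative $X$ of embedding dimension $e=\ed(\sigma)$. Discard the components that miss the origin. Then $\dim X<e$, since the origin is singular.

The tangent space and the closed cone swept out by the lines from the origin to $X$ both have dimension at most $e$. Take a linear projection to $\A^e$, over $\Qb$, whose kernel meets both only in $0$. It is finite on $X$, and its fiber over $0$ is the reduced origin. By Nakayama's lemma, its scheme-theoretic image has the same local ring at $0$ as $X$.
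\end{proof}

\subsection{Matroid strata and partial matrices}
Let $A$ be a $d\times(n-d)$ matrix and $\sQ$ the matroid of $(I_d\,|\,A)$. The germ of the stratum $\Gr(\sQ)\subset\Gr(d,n)$ at this point is cut out of the space of $d\times(n-d)$ matrices by the minors, of all sizes, that vanish at $A$. Normalizing by row and column scalings splits $\Gr(\sQ)$ as the product of a torus and the realization space, so the two have the same types; see \cite[\S2]{CL}. In particular,
\begin{equation}\label{eq:lower}
\sigma\text{ occurs in }(d,n)\quad\Longrightarrow\quad \ed(\sigma)\leq d(n-d)\leq n^2/4.
\end{equation}

A \emph{partial matrix} $A$ is a bipartite graph, with vertices called rows and columns, together with a complex number on each edge. These entries may be zero. A \emph{rectangle} is a complete bipartite subgraph, and a \emph{minor} is the determinant of a square rectangle. Let $Z(A)$ be the germ at $A$, in the affine space with one coordinate per edge, defined by the minors that vanish at $A$. The \emph{type of $A$} is that of $Z(A)$. It is unchanged by rescaling rows and columns. A type occurs in $(d,n)$ if and only if it is the type of an ordinary $d\times(n-d)$ matrix.

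\section{Folding partial matrices}

In this section we pack a partial matrix into an ordinary one and prove Theorem \ref{thm:sqrt}. A \emph{folding} into $[a]\times[b]$ is a pair of maps, from rows to $[a]$ and from columns to $[b]$, such that
\begin{enumerate}
\item[(F1)] distinct edges go to distinct positions, and
\item[(F2)] a row and a column at distance exactly $3$ never go to the position of an edge.
\end{enumerate}

\begin{proposition}\label{prop:fold}
If $A$ has a folding into $[a]\times[b]$, then its type is that of an $a\times b$ matrix.
\end{proposition}

\begin{proof}
Rescale the rows and columns of $A$ by generic numbers and put its entries in their positions. Complete this to a matrix $A'$ with further generic numbers, called \emph{fillers}. By (F1), minors of $A$ are minors of $A'$. It suffices to show that each minor $\Delta$ vanishing at $A'$ lies in the ideal $J$ generated by the vanishing minors of $A$. We use induction on its size.

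Suppose $\Delta$ contains a filler. By genericity, the cofactor of that filler vanishes. The adjugate of a singular matrix has rank at most one, so a whole row or column of cofactors vanishes. Laplace expansion and induction give $\Delta\in J$.

Otherwise, each term of $\Delta$ is a matching in the graph of $A$. Group the terms by the set of vertices that they cover. The sum of a group is, up to sign, the determinant of the subgraph induced on that set, with zeros on nonedges. By (F2), this subgraph has no two vertices at distance $3$, so its components are rectangles. Thus the sum is, up to sign, a product of minors of $A$. Different groups carry different monomials in the generic scalars, so each product vanishes at $A$. Hence $\Delta\in J$.
\end{proof}

\noindent In particular, we may enlarge either dimension of a matrix without changing its type.

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
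We first rewrite the system using $O(s)$ equations of the forms
\begin{equation}\label{eq:three}
x=y,\qquad x+y=1,\qquad xy=z,
\end{equation}
with no variable equal to $0$ or $1$ at the point. As in \cite{Lafforgue,Cartwright}, add a free variable $u$ with a generic value, and put $X_i=x_i+u$. Define $v=-u$ by $w=u+u$ and $v+w=u$. The elementary equations become
\[
X_i+v=1,\qquad X_i+X_j=X_k+u,\qquad X_iX_j+u^2+u=u(X_i+X_j)+X_k.
\]
Introduce variables for the sums and products in the last two. Their values are nonconstant polynomials in $u$, so they differ from $0$ and $1$. Then replace each addition $x+y=z$ by $x=zp$, $y=zq$, $p+q=1$.

Next, use a separate copy of a variable for each occurrence. Join the copies by a path of equalities, with one extra copy between consecutive ones. Now each variable is in at most three equations, and no two equations share two variables. The type has not changed.

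Form a partial matrix $A$ with two rows for each equation, four columns for each variable, and a $2\times4$ block for each occurrence. For a variable with value $x$, this block is
\[
g\begin{bmatrix}0&1&1&1\\1&0&1&x\end{bmatrix},\qquad g\in\mathrm{GL}_2.
\]
Its columns are the images under $g$ of $\infty,0,1,x\in\mathbb P^1$. Take $g$ to be the identity, except for the variable $y$ in the last two equations of \eqref{eq:three}, where $g$ induces $t\mapsto1-t$ and $t\mapsto xt$, respectively. Finally, multiply the two rows of each equation by a generic element of $\mathrm{GL}_2$.

Every rectangle lies in the rows of one equation or in the columns of one variable. The vanishing minors in the columns of a variable say that its blocks have a common row space, and hence a common cross-ratio. Those in the rows of an equation say that coincident points stay coincident, which imposes that equation on the cross-ratios. Conversely, given a solution of the system, the points for each equation are determined up to $\mathrm{PGL}_2$. Their lifts to vectors are arbitrary in one block of each variable, and are then determined up to one scalar in each other block. So $Z(A)$ is the product of the germ of the system and a smooth germ.

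It remains to fold $A$ into $[a]\times[b]$, where $a=d$ and $b=n-d$. There are $\rho=O(s)$ rows, and balls of radius $6$ in the graph have at most $D$ vertices, for an absolute constant $D$. If $a>2D$, color the rows greedily with $a$ colors so that rows within distance $6$ get different colors and each color is used at most $2\rho/a+1$ times. This is possible because at most $a/2$ colors can have been used $2\rho/a$ or more times.

Call a row and a column \emph{near} if their distance is at most $3$. Two columns \emph{conflict} if they are near rows of the same color. A column has at most $D^2(2\rho/a+1)$ conflicts. So if $b>2D^2$ and $ab>4D^2\rho$, we can color the columns with $b$ colors so that conflicting columns differ. Distinct near pairs then have distinct positions, which gives (F1) and (F2). Apply Proposition \ref{prop:fold}.
\end{proof}

\section{Matroid strata and subspace arrangements}

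We collect three tools. The first is a scheme-theoretic form of the familiar passage from a polymatroid to a matroid by choosing generic vectors; compare \cite{Lovasz}.

\begin{lemma}\label{lem:arr}
Let $U_0=V,U_1,\dots,U_m$ be subspaces of $V=\C^h$. Concatenate generic bases of them into a matrix $A$. Near $A$, the maximal minors that vanish at $A$ define the same scheme as the following conditions: for each set $I$ of indices, the columns belonging to $I$ have rank at most $\dim\sum_{i\in I}U_i$.
\end{lemma}

\begin{proof}
Given $I$, choose a basis of the sum among its columns and extend it by other columns to a basis of $V$. Consider the coordinates of the columns of $I$ along the added vectors. By Cramer's rule they are unit multiples of maximal minors that vanish at $A$. So these minors imply the rank conditions.

Conversely, a vanishing maximal minor contains a circuit $\gamma$. Each column of $\gamma$ is a generic vector of its subspace and lies in the span of the others, so that whole subspace lies in this span. The subspaces contributing to $\gamma$ thus have a sum of dimension $|\gamma|-1$. Their rank condition implies the vanishing of the minor, by Laplace expansion along $\gamma$.
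\end{proof}

The second tool confines part of a matrix to a prescribed family, using only three extra rows. The number of extra columns does not depend on the rest of the matrix.

\begin{lemma}\label{lem:fix}
Let $B(\tau)$ be an $h\times b$ matrix of nonzero elements of $\Qb(\tau_1,\dots,\tau_p)$. There are an integer $c$ and a dense open $T\subset\A^p$, defined over $\Qb$, with the following property. For $\tau^0\in T(\C)$ and any $h\times b'$ matrix $A^0$, the germ at $(\tau^0,A^0)$ of
\begin{equation}\label{eq:fix}
\{(\tau,A):(B(\tau)\,|\,A)\in Z(B(\tau^0)\,|\,A^0)\}
\end{equation}
has the type of a partial matrix with $h+3$ rows and $b'+c$ columns. If $B$ is computed from $\tau$ and $1$ in $s$ field operations, then $c=O(hb+p+s)$.
\end{lemma}

\begin{proof}
After rescaling, we may assume that the first row and column of $B$ consist of ones. Write $\pi(z)=(1,z,0)^T$. Form a plane configuration $\Pi(\tau)$ by starting with the standard projective frame and the points $\pi(1),\pi(\tau_l)$, and adding von Staudt constructions of all $\pi(B_{ij}(\tau))$. An algebraic constant $z$ is included as a point $\pi(z)$, together with a construction equating its minimal polynomial to zero. Each construction step intersects two distinct lines, and minimal polynomials have simple roots. So, up to row and column scalings, a deformation of $\Pi(\tau^0)$ that preserves its vanishing minors is $\Pi(\tau)$ for a unique $\tau$. We allow repeated points and additional collinearities.

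Add three new rows to $(B\,|\,A)$, with no entries in its columns. Add the columns of $\Pi$, with entries in the new rows only. For all $i,j\geq2$, add the two \emph{link columns}
\[
\begin{bmatrix}B_{*1}&B_{*j}\\ m_{ij}\pi(1)&m_{ij}\pi(B_{ij})\end{bmatrix},
\]
where $B_{*j}$ is the $j$th column of $B$. Evaluate at $(\tau^0,A^0)$ and generic $m_{ij}$. A minor meeting a new row involves only $\Pi$ and the link columns, so it is a function of $\tau$ and the $m_{ij}$. Choose $T$ so that the constructions above are valid on it, and so that any such minor vanishing at our point vanishes identically.

Consider a deformation preserving the vanishing minors. Normalize $\Pi$ to $\Pi(\tau)$, the first row and column of the $B$-part to ones, and the first entry of each link column to one. In the old rows, the link columns remain copies of columns of the $B$-part. In the new rows, they remain multiples of $\pi(1)$ and $\pi(B_{ij}(\tau))$. The minor on old row $1$ and new row $1$ equates the two multipliers. The minor on old row $i$ and new row $2$ then forces the $(i,j)$ entry of the $B$-part to be $B_{ij}(\tau)$.

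The minors meeting new rows impose nothing more, by the choice of $T$. Those in the old rows impose exactly \eqref{eq:fix}, since repeated columns give no new equations. The scalings and the $m_{ij}$ contribute a smooth factor. The count of columns is clear from the construction.
\end{proof}

The third tool turns formulas into Schubert conditions, following the idea of Valiant's determinantal representations \cite{Valiant}. A polynomial is \emph{read-once} if it is given by a formula in $+$, $\times$, and constants from $\Qb$, in which no variable occurs twice. Let $V=\C^k\oplus\C^r$ have coordinates $u_j,v_i$. For an $r\times k$ matrix $M$, set $U_M=\{v=Mu\}$.

\begin{lemma}\label{lem:gate}
Let $(i_0,j_0),\dots,(i_l,j_l)$ be positions in distinct rows and columns, and let $F$ be a nonconstant read-once polynomial in $M_{i_1j_1},\dots,M_{i_lj_l}$. Let $\Lambda$ be the space of matrices with $M_{i_pj_q}=0$ for distinct $p,q\geq1$, and $M_{i_0j}=0$ for $j\neq j_0$. There are independent linear forms $\phi_1=u_{j_0},\phi_2,\dots,\phi_k$ over $\Qb$, not involving $v_{i_0}$, such that for $M\in\Lambda$ and any $\lambda$:
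\begin{enumerate}
\item $\phi_1,\dots,\phi_{k-1}$ are independent on $U_M$;
\item the determinant of $\phi_1,\dots,\phi_{k-1},\phi_k+\lambda v_{i_0}$ on $U_M$, in the coordinates $u$, is $\pm F(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the variables in their order of appearance. We claim that there are linear forms $\ell_p(\xi,w_1,\dots,w_{p-1})$ and $\ell(\xi,w_1,\dots,w_l)$ such that the recursion $w_p=M_{i_pj_p}\ell_p$ gives $\ell=F\xi$. This is clear for a constant or a variable. For a sum, use the input $\xi$ in both formulas and add the outputs. For a product, use the output of the first as the input of the second. By rescaling the occurrences of $w_1$, we may take $\ell_1=\xi$.

Substitute $\xi=u_{j_1}$ and $w_p=v_{i_p}$. For the first $k-1$ forms take the $u_j$ with $j\notin\{j_1,\dots,j_l\}$ and the $u_{j_p}-\ell_p$ with $p\geq2$. Set $\phi_k=\ell$. On $U_M$, the first $k-1$ forms are a unitriangular system in the coordinates other than $u_{j_1}$. At its solution with $u_{j_1}=1$, we have $v_{i_0}=0$ and $\ell=F(M)$. This proves (1) and (2). The forms are independent on $V$ because $F$ is not identically zero on $\Lambda$.
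\end{proof}

\noindent We call $W=\{\phi_1=\cdots=\phi_{k-1}=\phi_k+\lambda v_{i_0}=0\}$ the \emph{gate} of $F$, with \emph{parameter} $\lambda$ and \emph{guard} $(i_0,j_0)$.

\section{Realizing admissible systems}

Let $P\subset[R]\times[K]$. A \emph{diagonal} of $P$ is a set of positions $(i_p,j_p)\in P$ with $(i_p,j_q)\notin P$ for $p\neq q$, that is, an induced matching. A closed subscheme $Y\subset\A^P$ is \emph{$t$-admissible} if it is defined by nonconstant read-once polynomials, each in the variables of a diagonal of size at most $t$. Set
\begin{equation}\label{eq:hk}
k=K+2t+4,\qquad r=R+4tK\lceil\sqrt R\rceil+4,\qquad h=k+r.
\end{equation}

\begin{proposition}\label{prop:main}
Let $Y$ be $t$-admissible and let $y_*$ be one of its coordinates. There are constants $c$ and $L_0$ such that each of the following is the type of a matrix of size $a(h+3)\times(Lk+c)$:
\begin{enumerate}
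\item the type of $Y^{aL}$ at any complex point, for all $a,L\geq1$;
\item the type of $\{\sum_iy^i_*=0\}\subset Y^{aL}$ at any complex point with all $y^i_*=0$, if $a$ is a positive multiple of $4$ and $L\geq L_0$ is even.
\end{enumerate}
\end{proposition}

Each copy of $Y$ will be stored in a subspace $U\subset V$, and each equation will say that $U$ and a gate span only a hyperplane. The guards make these hyperplanes distinct, so that no larger sum imposes a condition. A small set of generic parameters puts the copies in general position with respect to one another.

\begin{proof}
\emph{Step 1: storing one copy.}
Fix an injection $i\mapsto(i',i'')$ from $[R]$ to $[\lceil\sqrt R\rceil]^2$. Let $\theta$ be the vector of $2K\lceil\sqrt R\rceil$ new variables $\theta'_{jp},\theta''_{jp}$, where $j\in[K]$ and $p\leq\lceil\sqrt R\rceil$. Consider block diagonal $r\times k$ matrices $M$ with the following blocks:
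\begin{itemize}
\item a \emph{main block} of size $R\times K$, equal to $y_{ij}+\theta'_{ji'}\theta''_{ji''}$ on $P$ and zero off $P$;
\item $2t$ \emph{parameter blocks}, each the single column $\theta$;
\item four $1\times1$ blocks $g_1,\dots,g_4$, called \emph{slots}.
\end{itemize}
As $y$ ranges over $Y$ and $\theta,g$ vary freely, these matrices form a closed subscheme $\Sigma$, which is the product of $Y$ and an affine space. It is defined by the following equations.
\begin{enumerate}
\item[(i)] The row of each slot vanishes outside that slot.
\item[(ii)] In the other rows, each entry prescribed to be zero vanishes.
\item[(iii)] Corresponding entries of the parameter blocks agree.
\item[(iv)] The equations of $Y$ hold for $y_{ij}=M_{ij}-\theta'_{ji'}\theta''_{ji''}$.
\end{enumerate}
In (iv), for the $p$th variable of an equation, read the two factors from parameter blocks $2p-1$ and $2p$. Every equation in (ii)--(iv) is then read-once in entries lying in distinct rows and columns.

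\smallskip
\emph{Step 2: the arrangement.}
For $s\in[4]$, write $u_{(s)},v_{(s)}$ for the two coordinates of slot $s$, and let $W_s=\{u_{(s)}=v_{(s)}=0\}$. The conditions $\dim(W_s+U_M)\leq h-1$ define (i). For each equation in (ii)--(iv), take a gate with its own parameter $\lambda$. Use slot $1$ as its guard, or slot $2$ if the equation involves the column of slot $1$. Let $\mathcal W$ be the list of these gates and the $W_s$.

By Lemma \ref{lem:gate}, the conditions $\dim(W+U_M)\leq h-1$ for the gates define (ii) modulo (i), and then define (iii) and (iv) modulo (i) and (ii). So these conditions, for all $W\in\mathcal W$, define $\Sigma$ as a scheme, whatever the parameters are.

Given $y^1,\dots,y^L\in Y(\C)$, lift them to $M_1,\dots,M_L\in\Sigma$ using independent generic values of $\theta$ and $g$. Write $U_\beta=U_{M_\beta}$. Then choose the gate parameters generically.

\smallskip
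\emph{Step 3: the rank conditions.}
The hyperplane $W_s+U_\beta$ has equation $\eta_{s\beta}=v_{(s)}-g_{s\beta}u_{(s)}$. Let $W$ be a gate with guard $s$. By Lemma \ref{lem:gate}, there is a unique form $\omega=\phi_k-\sum_{i<k}c_i\phi_i$ vanishing on $U_\beta$. It is nonzero, independent of $\lambda$, and does not involve $v_{(s)}$. It does not involve $u_{(s)}$ either, since $M_\beta$ is block diagonal. Thus $W+U_\beta$ is the hyperplane with equation
\[
\omega+\lambda\,\eta_{s\beta}.
\]
This hyperplane varies with $\lambda$, and it determines $g_{s\beta}$. By genericity, for fixed $\beta$ the hyperplanes $W+U_\beta$ with $W\in\mathcal W$ are distinct. They are also distinct for fixed $W$ and varying $\beta$. Therefore, a sum that includes both a member of $\mathcal W$ and some $U_\beta$ is all of $V$, unless it has just those two summands.

Next consider a sum of $U_\beta$'s alone. We claim that its rank condition holds on all of $\Sigma^L$. The sum decomposes along the blocks, so we check each block. The vectors $(1,\theta)$ in a parameter block, and $(1,g_s)$ in a slot, are generic up to scaling and have maximal rank.

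In the main block, column $j$ of a given copy contributes a vector in a fixed coordinate subspace. Its coordinates there are $1$ and the $y_{ij}+\theta'_{ji'}\theta''_{ji''}$ with $(i,j)\in P$. For fixed $y$, these are linearly independent functions of $\theta$, so the values of the vector span that coordinate subspace. Different vectors use disjoint sets of parameters. A minor that vanishes at our generic $\theta$ vanishes for all $\theta$, and by multilinearity it vanishes identically on the product of the coordinate subspaces. This proves the claim.

\smallskip
\emph{Step 4: proof of (1).}
Choose generic bases of $V$, of the members of $\mathcal W$, and of the $U_\beta$. Express the latter two collections in the basis of $V$, obtaining a matrix $(B(\tau^0)\,|\,A^0)$. Here $\tau$ consists of the gate parameters and the entries of the changes of basis in $V$ and in the members of $\mathcal W$. The entries of $B(\tau)$ are nonzero rational functions, and they depend neither on $L$ nor on the $y^\beta$.

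Take $T$ from Lemma \ref{lem:fix}, and shrink it so that all sums of members of $\mathcal W$ have constant dimension on $T$. It contains the generic point $\tau^0$. By Lemma \ref{lem:arr} and Steps 2 and 3, the germ \eqref{eq:fix} is the product of the germ of $\Sigma^L$ and a smooth germ. So Lemma \ref{lem:fix} gives a partial matrix, which we call a \emph{strip}, of the same type as $Y^L$. It has $h+3$ rows, $Lk$ columns from the $U_\beta$, and a fixed number of \emph{auxiliary} columns.

Take the disjoint union of $a$ strips. Keeping their rows distinct and superimposing their columns is a folding, so (1) follows from Proposition \ref{prop:fold}.

\smallskip
\emph{Step 5: summing within a strip.}
Now assume all $y_*^\beta=0$ and $L$ is even. Fix a sign $\kappa=\pm1$. Add to $\mathcal W$ the gates, guarded by slot $1$, of
\[
g_4-g_3-y_*-\kappa\qquad\text{and}\qquad g_3-g_4-y_*-\kappa,
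\]
where $y_*$ is read as in (iv). Also add the hyperplanes $H=\{v_{(3)}=\zeta u_{(3)}\}$ and $H'=\{v_{(3)}=\zeta'u_{(3)}\}$, with $\zeta,\zeta'$ two more coordinates of $\tau$.

At our point, take $\zeta$ generic, put $z_\beta=\zeta+\kappa\beta$, and set $\zeta'=z_L$. In $M_\beta$, set $(g_3,g_4)=(z_{\beta-1},z_\beta)$ for odd $\beta$, and $(g_3,g_4)=(z_\beta,z_{\beta-1})$ for even $\beta$. All other choices remain generic. Then $\tau^0$ is a generic point of the hyperplane $\zeta'=\zeta+\kappa L$. Since $T$ does not depend on $L$, we have $\tau^0\in T$ for all large $L$.

Step 3 changes in three ways. First, for each $\beta$, one new gate equation holds. The other takes the value $-2\kappa$, so that gate and $U_\beta$ span $V$. Second, consecutive copies span the same hyperplane with $W_3$ or $W_4$, and the resulting rank condition equates their slot entries. These equalities account for the only drops of rank in the slot blocks of sums of $U_\beta$'s. Third, we have the conditions $U_1\subset H$ and $U_L\subset H'$. Adding $W_3$ to either sum imposes nothing further, since $W_3\subset H\cap H'$ for all $\tau$. As before, every other new sum involving both $\mathcal W$ and some $U_\beta$ is $V$.

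The new equations are therefore $z_0=\zeta$, $z_L=\zeta'$, and $z_\beta=z_{\beta-1}+y_*^\beta+\kappa$, where the $z_\beta$ now denote the deformed slot entries. Up to a smooth factor, the strip defines
\begin{equation}\label{eq:strip}
\Big\{\zeta'=\zeta+\kappa L+\sum_\beta y^\beta_*\Big\}\subset Y^L\times\A^2.
\end{equation}

\smallskip
\emph{Step 6: proof of (2).}
Arrange $a$ such strips in a cycle, with alternating signs. At the base point, let $(\zeta,\zeta')$ alternate between $(\xi,\xi+L)$ and $(\xi+L,\xi)$, with $\xi$ generic. Join each strip to the next by four more columns. These have entries only in the three new rows of each of the two strips, where they are
\[
(0,1,0)^T,\quad\pi(0),\quad\pi(1),\quad\pi(z).
\]
Here $z$ is the common value of $\zeta'$ in the first strip and $\zeta$ in the second.

In a deformation, these columns stay parallel to the corresponding points of $\Pi$ in each strip. The remaining vanishing minors say that corresponding rows of the two $3\times4$ blocks stay proportional. This equates the two cross-ratios, and the column scalings contribute a torus. Going around the cycle in \eqref{eq:strip}, the terms $\kappa L$ cancel. We obtain the germ in (2) times a smooth germ.

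Count the four joining columns as auxiliary columns of the first strip. Keep all rows distinct, and superimpose the $Lk$ nonauxiliary columns of all strips. Send the auxiliary columns of strip $\alpha$ injectively to one of four disjoint ranges, according to $\alpha$ modulo $4$. A column within distance $3$ of a row of strip $\alpha$ belongs to that strip or is auxiliary in strip $\alpha-2$, $\alpha-1$, or $\alpha+1$. Our map is injective on these columns, so it is a folding. Apply Proposition \ref{prop:fold}.
\end{proof}

\section{Nodes, powers, and multiplicities}

\subsection{Making a system admissible}
A variable is usually needed many times in one formula, and we cannot afford to store copies of it. We use the subcube batch codes of Ishai, Kushilevitz, Ostrovsky, and Sahai \cite{IKOS}, which recover a variable from many disjoint sets at negligible cost. For $P$ we use the pattern of Maddah-Ali and Niesen \cite{MN} from coded caching.

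\begin{lemma}\label{lem:code}
Let $X\subset\A^e$ be a nonempty closed subscheme and $f$ a polynomial, both over $\Qb$, with $e\geq1$. For each $\delta>0$ there are $m_0$, an admissible $Y$, and an isomorphism $Y\cong X^{m_0}$ under which a coordinate $y_*$ becomes $\sum_if(x_i)$, such that $(h+3)k\leq(1+\delta)em_0$.
\end{lemma}

\begin{proof}
Fix formulas for $f$ and for the equations of $X$. Choose $\Delta\geq3$ so that no variable occurs more than $\Delta$ times in any of them. For large $q$, take $e$ arrays of variables indexed by $[q]^\Delta$, and require that each array sum to zero along every axis-parallel line. The entries indexed by $[q-1]^\Delta$ are free coordinates on this linear space. For $\omega\in[q-1]^\Delta$, let $x_\omega\in\A^e$ consist of the $e$ entries at $\omega$.

In a formula evaluated at $x_\omega$, replace the $l$th occurrence of each variable by minus the sum of the other entries of its array on the $l$th line through $\omega$. The result is read-once and has the same value. In this way, impose $x_\omega\in X$ for all $\omega$.

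Greedily partition $[q-1]^\Delta$ into $p=\Delta^2q^2$ classes, possibly empty, so that distinct points of a class have Hamming distance at least $3$. Axis-parallel lines through such points are disjoint. Hence, with new variables $w_0,\dots,w_p$, the equations
\[
w_l-w_{l-1}=\sum_{\omega\text{ in class }l}f(x_\omega)
\]
also become read-once. Call the resulting system a \emph{packet}. It has $t=eq^\Delta+p+1$ variables and holds $(q-1)^\Delta$ copies of $X$.

Index the rows by the $(t-1)$-subsets $S$ of $[K]$, so that $R=\binom K{t-1}$, and let $P=\{(S,j):j\notin S\}$. This set is partitioned into the diagonals $\{(E\setminus j,j):j\in E\}$, where $E$ ranges over the $t$-subsets of $[K]$. We put one packet on each diagonal.

List the sets $E$ so that consecutive ones share $t-1$ elements, as in the revolving door order \cite{NW}. For consecutive $E,E'$, place $w_p$ of $E$ and $w_0$ of $E'$ in two different columns belonging to $E\cap E'$. These choices can be made successively, as $t\geq4$. The two positions form a diagonal, so we may equate the two variables. Set the first $w_0$ to zero, and let $y_*$ be the last $w_p$.

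This defines a $t$-admissible $Y\cong X^{m_0}$ with $m_0=(q-1)^\Delta\binom Kt$ and $y_*=\sum_if(x_i)$. As $t\geq4$, we have $K\sqrt R=o(R)$ for $K\to\infty$. By \eqref{eq:hk},
\[
\lim_{K\to\infty}\frac{(h+3)k}{m_0}=\lim_{K\to\infty}\frac{RK}{m_0}=\frac{t}{(q-1)^\Delta}.
\]
The right side tends to $e$ as $q\to\infty$.
\end{proof}

\subsection{Nodes and powers}
Theorems \ref{thm:node} and \ref{thm:power} follow from one statement.

\begin{theorem}\label{thm:general}
Let $X$ and $f$ be as in Lemma \ref{lem:code}, and let $x\in X(\C)$ satisfy $f(x)=0$. Set
\[
X_m=\{(x_1,\dots,x_m)\in X^m:f(x_1)+\cdots+f(x_m)=0\}.
\]
For every $\varepsilon>0$ there is a $d_0$ such that the type of $X_m$ at $(x,\dots,x)$ occurs in $(d,n)$ whenever $d,n-d\geq d_0$ and $em\leq(1-\varepsilon)d(n-d)$.
\end{theorem}

\begin{proof}
To reach every value of $m$, we allow copies to be switched off. For a large integer $b$, let
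\[
X'=\coprod_{w=0}^bX^w\times\{0\}^{b-w}\times\{w\}\subset\A^{eb+1}.
\]
Choose a polynomial $f'$ equal to $\sum_{i\leq w}f(x_i)$ on the $w$th piece. For every $m\leq bm'$, the germ of $X_m$ at $(x,\dots,x)$ is a germ of $X'_{m'}$, at a point where $f'$ vanishes on every factor.

Apply Lemma \ref{lem:code} to $(X',f')$. Then apply Proposition \ref{prop:main}(2) with
\[
a=4\left\lfloor\frac{d}{4(h+3)}\right\rfloor,\qquad L=2\left\lfloor\frac{n-d-c}{2k}\right\rfloor.
\]
If $d$ and $n-d$ are large, this shows that the desired type occurs in $(d,n)$ for all $m\leq baLm_0$, and
\[
baLm_0\geq(1-\delta)\frac{b\,m_0\,d(n-d)}{(h+3)k}\geq\frac{1-\delta}{1+\delta}\cdot\frac{b}{eb+1}\,d(n-d).
\]
For large $b$ and small $\delta$, this is at least $(1-\varepsilon)d(n-d)/e$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:node} and \ref{thm:power}]
For nodes, apply Theorem \ref{thm:general} to $X=\A^1$ and $f=x^2$ at the origin. For powers, take $X$ from Lemma \ref{lem:embed} and $f=0$. The nonexistence statements and the lower bounds on $N$ are \eqref{eq:lower}. Taking $d=\lfloor n/2\rfloor$ gives the matching upper bounds.
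\end{proof}

\subsection{Multiplicities}
Here we need longer diagonals. Alon, Moitra, and Sudakov \cite[\S2.1]{AMS} prove the following. There is an integer $C_0$ such that, for large $K$ of the form $C_0^{2l}$, some graph on $[K]$ with $(1-o(1))\binom K2$ edges is an edge-disjoint union of at most $K^{5/4}$ induced matchings.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
The germ of a stratum is defined by polynomials of degree at most $d$ in $d(n-d)$ variables. Its multiplicity is at most the length of its quotient by a system of parameters made of linear forms. The point remains an isolated solution of $d(n-d)$ general linear combinations of these polynomials and forms. B\'ezout's theorem gives the upper bound.

For the lower bound, take the graph above and set $t=\sqrt K$. After deleting at most $K^{7/4}$ edges, it is an edge-disjoint union of induced matchings of size exactly $t$. Regard an edge $i<j$ as the position $(i,j)$, and stack $K^4$ copies of this pattern vertically. The resulting $P$ is partitioned into diagonals of size $t$, and
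\[
R=K^5,\qquad|P|\sim K^6/2,\qquad h\sim K^5,\qquad k\sim K.
\]
On each of these diagonals, with variables $y_1,\dots,y_t$, impose the read-once equations
\[
\prod_{i=1}^t(j-y_i)=j^t\qquad(j=1,\dots,t).
\]
By Vandermonde's determinant, they generate the ideal of the elementary symmetric polynomials, which has colength $t!$. So $Y$ is a single point of length $(t!)^{|P|/t}\geq(t/3)^{|P|}$.

In the proof of Proposition \ref{prop:main}(1), the number of gates and their dimensions are polynomial in $K$. Their coefficients, and then $B(\tau)$, are computed in polynomially many field operations. By Lemma \ref{lem:fix}, part (1) holds with $h+3,c\leq K^{C_1}$ for an absolute constant $C_1$.

Given large $d\leq n/2$, choose the largest $K=C_0^{2l}$ with $K^{C_1}\leq\sqrt d$. Then $t/3$ is at least a fixed positive power of $d$. With $a=\lfloor d/(h+3)\rfloor$ and $L=\lfloor(n-d-c)/k\rfloor$, we have $aL|P|\geq d(n-d)/3$. The type of $Y^{aL}$ occurs in $(d,n)$ and has multiplicity at least $(t/3)^{d(n-d)/3}$.
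\end{proof}

\section{Concluding remarks}

Our constants $d_0$ are large, and the results say nothing about the small pairs $(d,n)$ listed in \cite{CL}, for either smoothness or sch\"onness. We have also not determined the best constant in the exponent of Theorem \ref{thm:mult}.

Theorem \ref{thm:general} attains the dimension bound for systems made of many bounded pieces joined by one equation. For arbitrary sparse systems, Theorem \ref{thm:sqrt} gives the order of magnitude but not the constant.

\begin{question}
Consider systems in $e$ variables whose equations are given by integer formulas of bounded size, with bounded constants, and in which each variable occurs a bounded number of times. Do all of their singularities satisfy $N(\sigma)\leq(2+o(1))\sqrt e$?
\end{question}

\end{document}
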